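\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ch}{\mathfrak{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Rd}{\mathsf{R}_{\mathrm{disjoint}}}
\newcommand{\Rb}{\mathsf{R}_{\mathrm{below}}}
\newcommand{\Ra}{\mathsf{R}_{\mathrm{above}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[$Tb$ theorem]{A short proof of the two weight local $Tb$ theorem
for the Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained and deterministic proof of the two weight
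local $Tb$ theorem of Sawyer, Shen and Uriarte-Tuero, for elliptic and
gradient elliptic fractional singular integrals on the line and arbitrary
locally finite measures. Dyadic grids are replaced by the tree of iterated
Whitney intervals. On this tree the Muckenhoupt and energy conditions make the
operator a bounded perturbation of a well localized one, and the stopping form
yields to a single top/down decomposition. No two weight $T1$ theorem is
assumed. The testing functions need only be controlled in $L^2$, which answers
a question of those authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A testing theorem reduces the boundedness of a singular integral to its
behaviour on one function per interval. These functions are indicators in the
$T1$ theorem of David and Journ\'e \cite{DaJo}, and are unrelated accretive
functions $b_Q$ in the local $Tb$ theorem of Christ \cite{Chr}. For one
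nondoubling measure, local $Tb$ theorems are due to Nazarov, Treil and Volberg
\cite{NTV1}, to Hyt\"onen and Martikainen \cite{HyMa}, and, with only $L^2$
control of $b_Q$, to Lacey and Martikainen \cite{LaMa}.

For two measures, the $T1$ theorem for the Hilbert transform was proved by
Lacey, Sawyer, Shen and Uriarte-Tuero \cite{LaSaShUr} and Lacey \cite{Lac},
and common point masses were admitted by Hyt\"onen \cite{Hyt}. Sawyer, Shen
and Uriarte-Tuero \cite{SaShUr} then obtained a two weight local $Tb$ theorem
on the line, which they extended to $\mathbb{R}^n$ with Grigoriadis and
Paparizos \cite{GrPaSaShUr}. These are the only proofs we know. Both rebuild
the whole $T1$ argument for adapted martingales on two random grids. Our
purpose is to prove the theorem of \cite{SaShUr} in a few pages.

\textbf{Side conditions}: The pair of measures is subject to the Muckenhoupt
conditions, in the form with holes used in \cite{Hyt}, and to the energy
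conditions that originate in \cite{LaSaUr}. Both are necessary for the
operators considered here.

\textbf{Testing functions}: In \cite{SaShUr} the $b_Q$ are controlled in $L^p$
for some $p>2$. The case $p=2$ is posed there as a problem, and again in
\cite{GrPaSaShUr}. Our argument works in $L^2$ from the start. For the Hilbert
transform, Theorem \ref{main} below reads as follows.

\begin{theorem}[$Tb$ for the Hilbert transform]
Let $\sigma,\omega$ be locally finite positive Borel measures on $\mathbb{R}$,
and let $\{b_Q\}$ and $\{b_Q^*\}$ be $2$-weakly accretive for $\sigma$ and
$\omega$ respectively. The map $f\mapsto H(f\sigma)$ is bounded from
$L^2(\sigma)$ to $L^2(\omega)$ exactly when the Muckenhoupt and energy
conditions hold and, uniformly in intervals $Q$,
\[
\int_Q|H(b_Q\sigma)|^2d\omega\lesssim\sigma(Q),\qquad
\int_Q|H(b_Q^*\omega)|^2d\sigma\lesssim\omega(Q).
\]
\end{theorem}

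We quote only martingale convergence, Doob's maximal inequality, and the
weighted Hardy inequality \eqref{hardy}. In particular we use no lemma of
\cite{SaShUr}, no two weight $T1$ theorem, and no two weight theorem for the
Poisson integral.

\subsection{New ideas}

Four difficulties account for most of the length of the earlier proofs.

\begin{enumerate}
\item \textbf{First difficulty:} A dyadic interval can lie next to the
boundary of a much larger one. This leads to random grids, weak goodness and
surgery.\newline
\textbf{Resolution:} We declare the children of an interval to be its Whitney
intervals. Every interval is then well inside its parent. There are infinitely
many children, but they are lacunary, so Hardy's inequality controls their
interactions.

\item \textbf{Second difficulty:} Each two weight estimate has to be redone
for martingales adapted to the $b_Q$.\newline
\textbf{Resolution:} Using only ordinary martingales and the side conditions,
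we subtract a bounded operator from $T$ and leave a well localized operator
$S$. The testing functions enter afterwards, when there is no kernel left to
estimate.

\item \textbf{Third difficulty:} The stopping form is treated by Lacey's
bottom/up recursion \cite{Lac}, overlaid in \cite{SaShUr} with an indented
corona and several straddling lemmas.\newline
\textbf{Resolution:} The normalized Poisson integral increases down the tree.
We sort the martingale differences by how often it has doubled. This gives
geometric decay at once, and the Carleson embedding theorem finishes the
estimate.

\item \textbf{Fourth difficulty:} For $L^2$ testing functions, the Bessel
inequality for adapted differences fails globally \cite{HyMa}.\newline
\textbf{Resolution:} It holds inside each corona, and we pass between coronas
by a summation by parts. No preliminary modification of the testing functions
is needed.
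\end{enumerate}

Much is borrowed. The plan in (2) is that of Auscher and Yang \cite{AuYa}, who
for Lebesgue measure reduced the local $Tb$ theorem to the perfect dyadic case
of \cite{AuHoMuTaTh}. Hardy inequalities were used for adjacent cubes by
Auscher and Routin \cite{AuRo}, and for two weights in \cite{Hyt}. Well
localized operators come from \cite{NTV2}. Bickel, Korhonen and Wick
\cite{BiKoWi} proved a two weight local $Tb$ theorem for them, with bounded
testing functions and further sparseness and testing hypotheses. Monotonicity,
the energy corona and functional energy come from \cite{LaSaShUr}. Appendix
\ref{appB} follows the testing method of \cite{Saw}, and Hyt\"onen's
observation \cite{Hyt} that the backward test needs only the Muckenhoupt
conditions. The accretive corona and its martingales come from
\cite{NTV1,HyMa}. Estimates for them within one corona, and the passage through
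indicator testing, have precedents in \cite{AuHoMuTaTh,AuRo,LaVa,LaMa}.
Finally, Lemma \ref{cutoff} is a form of the return to the original testing
functions in \cite{SaShUr}, and the indented corona of that paper has the
separation property that our tree has everywhere.

\subsection{Fractional singular integrals}

Fix $0\le\alpha<1$. We consider real kernels $K^\alpha$ such that, for
$x\ne y$,
\begin{equation}\label{kernel}
|K^\alpha(x,y)|\le C_{CZ}|x-y|^{\alpha-1},\qquad
|\nabla K^\alpha(x,y)|\le C_{CZ}|x-y|^{\alpha-2}.
\end{equation}
The H\"older condition on $\nabla K^\alpha$ in \cite{SaShUr} will not be
needed. The kernel is \emph{elliptic} if $|K^\alpha|\ge c|x-y|^{\alpha-1}$,
and \emph{gradient elliptic} if both $\partial_xK^\alpha$ and
$-\partial_yK^\alpha$ are at least $c|x-y|^{\alpha-2}$.

By \emph{smooth truncations} we mean bounded real kernels $K_{\delta,R}$,
locally Lipschitz off the diagonal, that obey \eqref{kernel} with a uniform
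constant and tend to $K^\alpha$ off the diagonal as $\delta\to0$,
$R\to\infty$. Smooth cutoffs and the tangent line truncations used in
\cite{SaShUr} are examples. For a truncation $K$ put
\[
Tf(x)=\int K(x,y)f(y)\,d\sigma(y),\qquad
T^*g(y)=\int K(x,y)g(x)\,d\omega(x).
\]
Let $\mathfrak{N}$ be the supremum, over the truncations, of the norm of
$T:L^2(\sigma)\to L^2(\omega)$.

\subsection{Weakly accretive families and testing conditions}

Intervals have the form $Q=[a,b)$, with length $|Q|$ and centre $c_Q$. We
write $E_Q^\sigma f$ for the $\sigma$-average of $f$ on $Q$, and set it to $0$
if $\sigma(Q)=0$. Let $p\ge2$. A family $\mathbf{b}=\{b_Q\}$ is
\emph{$p$-weakly $\sigma$-accretive} if each $b_Q$ vanishes off $Q$ and
\[
1\le|E_Q^\sigma b_Q|\le(E_Q^\sigma|b_Q|^p)^{1/p}\le C_{\mathbf{b}}
\qquad\text{whenever }\sigma(Q)>0.
\]
Let $\mathbf{b}^*$ be such a family for $\omega$. The testing constants are
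the least numbers for which, for all intervals and all truncations,
\[
\int_Q|Tb_Q|^2d\omega\le(\mathfrak{T}^{\mathbf{b}})^2\sigma(Q),\qquad
\int_Q|T^*b_Q^*|^2d\sigma\le(\mathfrak{T}^{\mathbf{b}^*})^2\omega(Q).
\]

\subsection{Muckenhoupt and energy conditions}

Let $\widetilde\omega(Q)$ be $\omega(Q)$ minus the largest $\omega$-mass of a
common atom of $\sigma$ and $\omega$ in $Q$, if there is one. Define
\begin{gather*}
\mathcal{A}_2^\alpha=\sup_Q\,\omega(Q)\int_{Q^c}
\frac{d\sigma(y)}{(|Q|+|y-c_Q|)^{2-2\alpha}},\qquad
A_2^{\alpha,\mathrm{punct}}=\sup_Q
\frac{\widetilde\omega(Q)\sigma(Q)}{|Q|^{2-2\alpha}},\\
(\mathcal{E}_2^\alpha)^2=\sup_{I=\dot\cup I_r}\frac1{\sigma(I)}\sum_r
\Big(\int_I\frac{d\sigma(y)}{(|I_r|+|y-c_{I_r}|)^{2-\alpha}}\Big)^2
\int_{I_r}|x-E_{I_r}^\omega x|^2d\omega(x).
\end{gather*}
The last supremum runs over partitions of an interval into intervals. Each
constant has a dual, marked with a star, in which $\sigma$ and $\omega$ are
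exchanged. As in \cite{SaShUr}, $\mathfrak{A}_2^\alpha$ is the sum of the four
Muckenhoupt constants,
$\mathfrak{E}_2^\alpha=\mathcal{E}_2^\alpha+\mathcal{E}_2^{\alpha,*}$, and
\[
\mathcal{NTV}_\alpha=\mathfrak{T}^{\mathbf{b}}+\mathfrak{T}^{\mathbf{b}^*}
+\sqrt{\mathfrak{A}_2^\alpha}+\mathfrak{E}_2^\alpha .
\]

\section{The local $Tb$ theorem and proof preliminaries}

\begin{theorem}\label{main}
Let $\sigma$ and $\omega$ be locally finite positive Borel measures on
$\mathbb{R}$, possibly with common point masses.
\begin{enumerate}
\item Let $0\le\alpha<1$, and let $K^\alpha$ be an elliptic and gradient
elliptic kernel satisfying \eqref{kernel}.
\item Let $p\ge2$, and let $\mathbf{b}$ and $\mathbf{b}^*$ be $p$-weakly
accretive for $\sigma$ and $\omega$ respectively.
\end{enumerate}
Then $\mathfrak{N}\approx\mathcal{NTV}_\alpha$. The implied constants depend
only on $\alpha$, the kernel constants, $C_{\mathbf{b}}$ and
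$C_{\mathbf{b}^*}$.
\end{theorem}

\begin{remark}
The case $p>2$ is the main theorem of \cite{SaShUr}. Ellipticity is used only
for necessity. The next subsection bounds the energy constants by the
Muckenhoupt and indicator testing constants, so the choice $b_Q=b_Q^*=\one_Q$
also reproves the two weight $T1$ theorem for the Hilbert transform. We do not
address higher dimensions, nor the second problem in \cite{SaShUr}, which asks
whether the energy hypothesis is redundant for general $\mathbf{b}$.
\end{remark}

\subsection{Necessity}\label{necessity}

This direction is known, and we include a proof for completeness. By symmetry
it is enough to treat one constant of each dual pair. Clearly
$\mathfrak{T}^{\mathbf{b}}\le C_{\mathbf{b}}\mathfrak{N}$.

Let $X$ be a compact subset of one component of $Q^c$, and let
$f(y)=(|Q|+|y-c_Q|)^{\alpha-1}\one_X(y)$. On $Q\times X$ the kernel $K^\alpha$
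has constant sign, and $|K^\alpha(x,y)|\ge cf(y)$. Removing the truncation by
Fatou's lemma gives
$c^2\omega(Q)\|f\|_{L^2(\sigma)}^4\le\mathfrak{N}^2\|f\|_{L^2(\sigma)}^2$.
Hence $\mathcal{A}_2^\alpha\lesssim\mathfrak{N}^2$.

Next let $m\in Q$ be a median of $\sigma|_Q$, so that $Q\cap(-\infty,m]$ and
$Q\cap[m,\infty)$ each carry at least half of $\sigma(Q)$. Apply the
definition of $\mathcal{A}_2^\alpha$ to $Q\cap(-\infty,m)$, and to
$Q\cap[m+\varepsilon,\infty)$ with $\varepsilon\downarrow0$. This gives
\begin{equation}\label{median}
\sigma(Q)\,\omega(Q\setminus\{m\})\lesssim\mathcal{A}_2^\alpha|Q|^{2-2\alpha}.
\end{equation}
If $\sigma(\{m\})=0$ we may take $\varepsilon=0$, and then $m$ need not be
removed. Thus $A_2^{\alpha,\mathrm{punct}}\lesssim\mathcal{A}_2^\alpha$.

In the energy sum, split the integral over $I$ into those over $I_r$ and
$I\setminus I_r$. For every point $m$, the variance
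$\int_{I_r}|x-E_{I_r}^\omega x|^2d\omega$ is at most
$|I_r|^2\omega(I_r\setminus\{m\})$. So by \eqref{median} the first part
contributes $O(\mathcal{A}_2^\alpha\sigma(I_r))$ for each $r$. For the second
part put $u_r(x)=\int_{I\setminus I_r}K^\alpha(x,y)\,d\sigma(y)$. This
integral converges absolutely for $\omega$-a.e.\ $x\in I_r$. (If the left
endpoint is an atom of $\omega$, use Cauchy--Schwarz and
$\mathcal{A}_2^\alpha<\infty$ on intervals shrinking to it.) By gradient
ellipticity,
\[
u_r(x')-u_r(x)\ge c\,(x'-x)\int_{I\setminus I_r}
\frac{d\sigma(y)}{(|I_r|+|y-c_{I_r}|)^{2-\alpha}},\qquad x<x'\text{ in }I_r.
\]
Squaring and integrating in $x$ and $x'$ bounds the second part by a multiple
of $\sum_r\int_{I_r}u_r^2\,d\omega$. On $I_r$, the function $u_r$ is the limit
of the truncations $T\one_I-T\one_{I_r}$. By Fatou's lemma the last sum is at
most $4\mathfrak{N}^2\sigma(I)$. Thus
$\mathcal{NTV}_\alpha\lesssim\mathfrak{N}$.

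\subsection{Reductions}

The rest of the paper proves the converse, with $p=2$. Multiplying both
measures by $t$ multiplies both $\mathfrak{N}$ and $\mathcal{NTV}_\alpha$ by
$t$. So we assume $\mathcal{NTV}_\alpha\le1$ and prove
$\mathfrak{N}\lesssim1$. Divide each testing function by its average and take
the real part. The testing functions are now real with average $1$, and no
constant has increased. All functions below are real.

Fix a truncation $K$. It suffices to bound $T$ on an arbitrarily large
interval $Q_0$, and from now on we restrict both measures to $Q_0$. After a
small translation of $Q_0$, no endpoint of a dyadic subinterval of $Q_0$ is an
atom of either measure. Since $K$ is bounded, $T$ is a bounded operator. Norms
and inner products are those of $L^2(\sigma)$ or $L^2(\omega)$, and we drop
the measure from the notation when it is clear.

\subsection{The Whitney tree}

The \emph{children} of $I=[a,a+\ell)$ are the intervals
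\[
[a+2^{-n-1}\ell,\ a+2^{-n}\ell)\quad\text{and}\quad
[a+\ell-2^{-n}\ell,\ a+\ell-2^{-n-1}\ell),\qquad n\ge1.
\]
They form a set $\ch(I)$, and
\begin{equation}\label{whitney}
\dist(J,I^c)=|J|\le|I|/4,\qquad J\in\ch(I).
\end{equation}
Let $\W_0=\{Q_0\}$, let $\W_{k+1}$ consist of the children of the members of
$\W_k$, and let $\W=\bigcup_k\W_k$. Each $\W_k$ partitions $Q_0$ into dyadic
subintervals, up to a null set. Intervals below belong to $\W$ unless we say
otherwise. We write $\pi J$ for the parent of $J$, and $P_J$ for the child of
$P$ containing $J\subsetneq P$.

For either measure let $\E_kf=\sum_{I\in\W_k}(E_If)\one_I$ and
$\triangle_k=\E_{k+1}-\E_k$. For $I\in\W_k$ let
$\triangle_If=\one_I\triangle_kf$. The $\triangle_I$ are mutually orthogonal
projections, and $\E_kf\to f$ in $L^2$ and almost everywhere. Put
\[
\mu_J=\|\triangle_J^\omega x\|^2,\qquad
\V(L)=\sum_{J\subset L}\mu_J=\int_L|x-E_L^\omega x|^2d\omega,\qquad
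\kappa_J(y)=\big(|y-c_J|+\tfrac12|J|\big)^{\alpha-2}.
\]
Then $\mu_J\le|J|^2\omega(J)$. Since
$\kappa_J(y)=\inf_{x\in J}|x-y|^{\alpha-2}$, we get from \eqref{whitney} that
for $x\in J\subset L$,
\begin{equation}\label{kappa}
\kappa_L\le\kappa_J\ \text{ everywhere},\qquad
\kappa_J(y)\le|x-y|^{\alpha-2}\le4\kappa_L(y)\ \text{ for }y\notin\pi L.
\end{equation}
The energy condition gives, for pairwise disjoint intervals $L\subset F$,
\begin{equation}\label{energy}
\sum_L\V(L)\Big(\int_F\kappa_L\,d\sigma\Big)^2\le16\,\sigma(F).
\end{equation}

\subsection{Coronas and Carleson sequences}

A sequence $c_I\ge0$ is \emph{$\sigma$-Carleson} if
$\sum_{I\subset P}c_I\lesssim\sigma(P)$ for all $P$. A \emph{stopping family}
is a set $\mathcal{F}\subset\W$ containing $Q_0$. We write $F(I)$ for its
smallest member containing $I$, and similarly for families named by other
letters. The \emph{corona} of $F$ is $\C_F=\{I:F(I)=F\}$. The
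\emph{$\mathcal{F}$-children} of $F$ are the maximal members of $\mathcal{F}$
strictly inside $F$. We call $\mathcal{F}$ $\sigma$-Carleson if
$\sum_{F\subset P}\sigma(F)\lesssim\sigma(P)$ for all $P$. This holds if the
$\mathcal{F}$-children of each $F$ have total measure at most
$\theta\sigma(F)$, for a fixed $\theta<1$. Finally let
$\M_If=\max_{P\supset I}E_P|f|$.

\begin{lemma}\label{carleson}
Let $c_I,d_I\ge0$.
\begin{enumerate}
\item[(a)] Suppose $\sum_{I\subset P}c_I\lesssim\sum_{I\subset P}d_I$ for all
$P$, and $0\le Y(P)\le Y(I)$ whenever $I\subset P$. Then
$\sum_Ic_IY(I)^2\lesssim\sum_Id_IY(I)^2$.
\item[(b)] If $c$ is $\sigma$-Carleson, then
$\sum_Ic_I(\M_If)^2\lesssim\|f\|_{L^2(\sigma)}^2$.
\item[(c)] If $\mathcal{F}$ is $\sigma$-Carleson and
$\sum_{I\in\C_{F(P)},\,I\subset P}c_I\lesssim\sigma(P)$ for all $P$, then $c$
is $\sigma$-Carleson.
\end{enumerate}
\end{lemma}

\begin{proof}
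For (a), sum the hypothesis over the maximal $P$ with $Y(P)>t$ and integrate
against $2t\,dt$. With $Y(I)=\M_If$, the same argument bounds the sum in (b)
by a multiple of $\|\sup_k\E_k|f|\|^2$, and Doob's inequality applies. For
(c), each $I\subset P$ lies in $\C_{F(P)}$ or in $\C_F$ for some
$F\subsetneq P$.
\end{proof}

\subsection{The Monotonicity Lemma and a Hardy estimate}

\begin{lemma}\label{mono}
If $\phi$ vanishes on $\pi J$, then
$\|\triangle_J^\omega T\phi\|\lesssim\sqrt{\mu_J}\int|\phi|\kappa_J\,d\sigma$.
\end{lemma}

\begin{proof}
By \eqref{kernel} and \eqref{kappa}, $u=T\phi$ is Lipschitz on $J$ with a
constant $\Lambda\lesssim\int|\phi|\kappa_J\,d\sigma$. If $L,L'$ are distinct
children of $J$ with positive mass, then $x-x'$ has constant sign on
$L\times L'$. Hence $|E_Lu-E_{L'}u|\le\Lambda|E_Lx-E_{L'}x|$. Now apply, to
$u$ and to $x$, the identity
\[
2\omega(J)\|\triangle_Ju\|^2
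=\sum_{L,L'\in\ch(J)}\omega(L)\omega(L')|E_Lu-E_{L'}u|^2.\qedhere
\]
\end{proof}

Hardy's inequality \cite{Muc}, in the form \cite[Theorem 3.3]{Hyt}, states
that for locally finite positive measures $\rho,\tau$ on $(0,\infty)$,
\begin{equation}\label{hardy}
\int\Big(\int_{(0,t]}\varphi\,d\rho\Big)^2d\tau(t)\le
4\sup_{t>0}\big\{\rho((0,t])\,\tau([t,\infty))\big\}\int\varphi^2d\rho.
\end{equation}
Let $\chi_k(x,y)=1$ if $x$ and $y$ lie in different children of one member of
$\W_k$, and $\chi_k=0$ otherwise. Let $T_k$ and $U_k$ be the operators from
$L^2(\sigma)$ to $L^2(\omega)$ with kernels $\chi_kK$ and
$\chi_k|x-y|^{\alpha-1}$.

\begin{lemma}\label{siblings}
$\|T_k\|\lesssim\|U_k\|\lesssim1$.
\end{lemma}

\begin{proof}
Let $a$ be a point that is not an atom. We first show that the kernel
$|x-y|^{\alpha-1}$, restricted to
\[
\Gamma_a=\{(x,y):2|x-y|\ge\max(|x-a|,|y-a|)\},
\]
gives an operator of norm $O(1)$. By duality we may suppose
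$|y-a|\le|x-a|=t$. If $x>a$, then $y\in[a-t,a+t/2]$ and the kernel is
$O(t^{\alpha-1})$. Apply \eqref{hardy} with
$d\tau(t)=t^{2\alpha-2}d\omega(a+t)$, once in the variable $a-y$ and once in
the variable $2(y-a)$. Both suprema are at most
\[
\sup_{t>0}\ \sigma([a-t,a+t/2])\int_{[a+t,\infty)}(x-a)^{2\alpha-2}d\omega(x)
\lesssim\mathcal{A}_2^{\alpha,*},
\]
as we see by taking $Q=[a-t,a+t)$. The case $x<a$ is the same, with
$Q=[a-t/2,a+2t)$.

Now $U_k$ is an orthogonal sum over $I\in\W_k$. Let $x,y$ lie in different
children of $I$. If they lie in different halves of $I$, then
$(x,y)\in\Gamma_{c_I}$. If they lie in nonadjacent children in the same half,
then $(x,y)\in\Gamma_a$ for the nearer endpoint $a$ of $I$. For each pair of
adjacent children we use $\Gamma_a$ with their common endpoint $a$. These last
bounds sum by Cauchy--Schwarz, since each child has two neighbours.
\end{proof}

\subsection{Organization of the proof}

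The diagram shows the splittings and where each piece is bounded. The operator
$\Ra$ is dual to $\Rb$. Testing functions are used only in estimating $S$.
\[
\fbox{$\begin{array}{ccccccc}
T\ =\ \Rd&+&\Rb&+&\Ra&+&S\\
\fbox{\S\ref{secdisj}}&&\downarrow&&&&\downarrow\\
&&\mathsf{B}_{\mathrm{stop}}+\mathsf{B}_{\mathrm{far}}&&&&
\text{nearby}+\Pi+\Pi^*\\
&&\fbox{\S\ref{secstop}}\ \ \fbox{App.~\ref{appB}}&&&&
\fbox{\S\ref{secnear}}\ \ \fbox{\S\S\ref{secpara}, \ref{secwrap}}
\end{array}$}
\]

\section{Form splittings}

\subsection{The energy corona}

For $L\subsetneq F$ and $I\subset F$ put
\[
p_F(L)=\int_{F\setminus\pi L}\kappa_L\,d\sigma,\qquad
e_F(I)=\sup\sum_L\V(L)\,p_F(L)^2,
\]
the supremum being over families of pairwise disjoint $L\subsetneq I$.
Starting from $Q_0$, let the $\mathcal{F}$-children of $F$ be the maximal
$I\subset F$ with $e_F(I)>32\sigma(I)$. By \eqref{energy} their total measure
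is at most $\sigma(F)/2$. So $\mathcal{F}$ is $\sigma$-Carleson, and
\begin{equation}\label{stopenergy}
e_F(I)\le32\,\sigma(I),\qquad I\in\C_F.
\end{equation}

\subsection{Three error forms}

For $f\in L^2(\sigma)$ and $J\ne Q_0$ define
\[
\phi_J=\sum_{P\supsetneq\pi J}(E_Pf)\one_{P\setminus P_J}
-(E_{\pi J}f)\one_{F(\pi J)\setminus\pi J}.
\]
This function vanishes on $\pi J$. Set
\[
\Rd=\sum_{k\ge0}(1-\E_k^\omega)T_k(1-\E_k^\sigma),\qquad
\Rb f=\sum_{J\ne Q_0}\triangle_J^\omega T\phi_J.
\]
Let $\Ra^*$ be defined as $\Rb$ is, but from $T^*$ and with the measures
exchanged, also in the energy corona. By orthogonality and Lemma \ref{mono},
$\|\Rb f\|^2\lesssim\mathsf{B}_{\mathrm{stop}}+\mathsf{B}_{\mathrm{far}}$,
where
\[
\mathsf{B}_{\mathrm{stop}}=\sum_J\mu_J
\Big(\int_{F(\pi J)}|\phi_J|\kappa_J\,d\sigma\Big)^2,\qquad
\mathsf{B}_{\mathrm{far}}=\sum_J\mu_J
\Big(\int_{F(\pi J)^c}|\phi_J|\kappa_J\,d\sigma\Big)^2.
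\]
Propositions \ref{disjoint}, \ref{stopping} and \ref{far} below, which are
independent of the next subsection, show that
\begin{equation}\label{errors}
\|\Rd\|+\|\Rb\|+\|\Ra\|\lesssim1.
\end{equation}

\subsection{The well localized part}

Let $S=T-\Rd-\Rb-\Ra$. For any operator $X$ write
$X^{[k]}=\sum_{I\in\W_k}\one_IX\one_I$.

\begin{proposition}\label{split}
The operator $S$ is bounded, and for some $1\le C_0\lesssim1$ it has the
following properties.
\begin{enumerate}
\item[(S1)] If $f$ vanishes on $I$, then $Sf$ is constant on each child of
$I$. The same holds for $S^*$.
\item[(S2)] $\|S^{[k]}-S^{[k+1]}\|\le C_0$ for all $k$.
\item[(S3)] $\|b_I\|^2+\|\one_ISb_I\|^2\le C_0\sigma(I)$ and
$\|b_I^*\|^2+\|\one_IS^*b_I^*\|^2\le C_0\omega(I)$ for all $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Boundedness, (S2) and (S3) follow from \eqref{errors}, from the identity
$T^{[k]}-T^{[k+1]}=T_k$ with Lemma \ref{siblings}, and from the testing
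conditions. The construction is symmetric, so it remains to prove (S1) for
$S$. Let $L\in\W_j$ with $j\ge1$. Let $f$ vanish on $\pi L$, and let $\psi$ be
supported in $L$ with $\omega$-mean zero. We must show that
$\langle Sf,\psi\rangle=0$.

The supports give $\langle Tf,\psi\rangle=\sum_{k\le j-2}\langle
T_kf,\psi\rangle$. For $k\le j-2$ we have $\E_k\psi=0$. For $k\ge j-1$, the
function $T_k(1-\E_k)f$ vanishes on $\pi L$, which supports $(1-\E_k)\psi$.
Therefore
\[
\langle\Rd f,\psi\rangle=\sum_{k\le j-2}\langle T_k(1-\E_k)f,\psi\rangle.
\]
Next, $\psi=\sum_{J\subset L}\triangle_J\psi$. For all $J\subset L$, the
function $\phi_J$ equals
$\sum_{P\supsetneq\pi L}(E_Pf)\one_{P\setminus P_L}$, because $f$ vanishes on
$\pi L$. Therefore
\[
\langle\Rb f,\psi\rangle=\sum_{k\le j-2}\langle T_k\E_kf,\psi\rangle.
\]
Finally $E_P\psi=0$ unless $P\subsetneq L$. So $\Ra^*\psi$ is a sum of
martingale differences on subintervals of $L$, and
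$\langle f,\Ra^*\psi\rangle=0$.
\end{proof}

\section{Disjoint form}\label{secdisj}

\begin{proposition}\label{disjoint}
$\|\Rd\|\lesssim1$.
\end{proposition}

\begin{proof}
Let $m\ge2$, and let $I\in\W_{k+m}$ lie in $J\in\W_{k+2}$. For fixed $x$, the
function $\chi_k(x,\cdot)$ is constant on $I$. If its value is $1$, then
$x\notin\pi J$, so $\dist(x,I)\ge|J|\ge4^{m-2}|I|$ by \eqref{whitney}. In that
case
\[
|K(x,y)-K(x,c_I)|\lesssim4^{-m}|x-y|^{\alpha-1},\qquad y\in I.
\]
Since $\triangle_{k+m}f$ has mean zero on each such $I$, we obtain
$|T_k\triangle_{k+m}f|\lesssim4^{-m}U_k|\triangle_{k+m}f|$. By Lemma
\ref{siblings}, $\|T_k\triangle_{k+m}\|\lesssim4^{-m}$ for all $m\ge0$.
Symmetrically $\|\triangle_{k+n}T_k\|\lesssim4^{-n}$. Taking the geometric
mean,
\[
\sum_{k,m,n\ge0}|\langle T_k\triangle_{k+m}f,\triangle_{k+n}g\rangle|
\lesssim\sum_{m,n\ge0}2^{-m-n}\sum_k
\|\triangle_{k+m}f\|\,\|\triangle_{k+n}g\|\lesssim\|f\|\,\|g\|.
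\]
Since $1-\E_k=\sum_{m\ge0}\triangle_{k+m}$, the series defining $\Rd$
converges weakly and obeys this bound.
\end{proof}

\section{Stopping form}\label{secstop}

\begin{proposition}\label{stopping}
$\mathsf{B}_{\mathrm{stop}}\lesssim\|f\|^2$.
\end{proposition}

\begin{proof}
Fix $F\in\mathcal{F}$. It suffices to prove
\begin{equation}\label{stopgoal}
\sum_{J:\ \pi J\in\C_F}\mu_J\Big(\int_F|\phi_J|\kappa_J\,d\sigma\Big)^2
\lesssim\sum_{I\in\C_F}\|\triangle_If\|^2.
\end{equation}
Write $p=p_F$ and set $p(F)=0$. If $\sigma(\pi J)=0$, then $\mu_Jp(J)^2=0$ by
\eqref{stopenergy} and the term vanishes. We discard such $J$.

By \eqref{kappa}, $p$ increases down the tree. Define the \emph{rank} $r(J)$
of $J\subset F$ to be the number of distinct values of
$\lfloor\log_2p(L)\rfloor\in\mathbb{Z}\cup\{-\infty\}$ for
$J\subset L\subset F$. The rank grows by $0$ or $1$ from parent to child, and
for $J\subset L\subset F$,
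\begin{equation}\label{rank}
p(L)\le2^{1+r(L)-r(J)}p(J),\qquad\text{and}\qquad
p(J)\le2p(L)\ \text{ if }r(J)=r(L).
\end{equation}
Let $u_i$ be the sum of the $\triangle_If$ over $I\in\C_F$ with $r(I)=i$. The
right side of \eqref{stopgoal} is $\sum_i\|u_i\|^2$.

\textbf{Step 1: geometric decay.} Let $\pi J\subsetneq P\subset F$. On
$P\setminus P_J$ we have
\[
\phi_J=E_Pf-E_{\pi J}f=\sum_{r(P)\le i\le r(J)}(E_Pu_i-E_{\pi J}u_i),
\]
and the $i$th term has modulus at most $2\M_{\pi J}u_i$. Fix $i$, and let $P$
be the smallest of these intervals with $r(P)\le i$, if there is one. Let $L$
be the child of $P_J$ containing $J$. Then the $i$th term occurs only on
$F\setminus\pi L$, and $r(L)\le i+2$. By \eqref{kappa} and \eqref{rank},
\[
\int_{F\setminus\pi L}\kappa_J\,d\sigma\le4p(L)\le2^{5+i-r(J)}p(J).
\]
Summing in $i$ and applying Cauchy--Schwarz gives
\begin{equation}\label{decay}
\Big(\int_F|\phi_J|\kappa_J\,d\sigma\Big)^2\lesssim
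p(J)^2\sum_{i\le r(J)}2^{i-r(J)}(\M_{\pi J}u_i)^2.
\end{equation}

\textbf{Step 2: each rank is Carleson.} Fix $n$. For $I\in\C_F$ put
\[
c_I^{(n)}=\sum_{J\in\ch(I):\ r(J)=n}\mu_Jp(J)^2,
\]
and put $c_I^{(n)}=0$ otherwise. Given $P\in\C_F$, group the $J\subsetneq P$
of rank $n$ under the maximal ones $L$. By \eqref{rank} and
\eqref{stopenergy},
\[
\sum_{I\subset P}c_I^{(n)}\le4\sum_L\V(L)p(L)^2\le128\,\sigma(P).
\]
So $c^{(n)}$ is $\sigma$-Carleson, uniformly in $n$. By \eqref{decay} and
Lemma \ref{carleson}(b), the left side of \eqref{stopgoal} is at most a
multiple of
\[
\sum_n\sum_{i\le n}2^{i-n}\sum_Ic_I^{(n)}(\M_Iu_i)^2
\lesssim\sum_n\sum_{i\le n}2^{i-n}\|u_i\|^2\lesssim\sum_i\|u_i\|^2.\qedhere
\]
\end{proof}

\section{Nearby form}\label{secnear}

In this section and the next, $S$ is any bounded operator satisfying
(S1)--(S3) for some real testing functions of average $1$ on $\W$. Implied
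constants depend only on $C_0$.

\subsection{The accretive corona}

Put $\nu_A(I)=\|\one_Ib_A\|^2+\|\one_ISb_A\|^2$, which is a measure in $I$.
Starting from $Q_0$, let the $\mathcal{A}$-children of $A$ be the maximal
$I\subset A$ such that
\[
\int_Ib_A\,d\sigma<\tfrac12\sigma(I)\qquad\text{or}\qquad
\nu_A(I)>8C_0^2\,\sigma(I).
\]
If $\Omega$ is the union of those of the first kind, then
\[
\tfrac12\sigma(A)\le\int_{A\setminus\Omega}b_A\,d\sigma
\le\big(C_0\sigma(A)\,\sigma(A\setminus\Omega)\big)^{1/2},
\]
so $\sigma(A\setminus\Omega)\ge\sigma(A)/(4C_0)$. Those of the second kind
have total measure at most $\sigma(A)/(8C_0)$. Thus, with
$\theta=1-1/(8C_0)$, the $m$th generation $\mathcal{A}^{(m)}$ of $\mathcal{A}$
satisfies
\begin{equation}\label{sparse}
\sum_{A\in\mathcal{A}^{(m)}}\sigma(A)\le\theta^m\sigma(Q_0),
\end{equation}
and $\mathcal{A}$ is $\sigma$-Carleson. Moreover
\begin{equation}\label{weaktest}
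\int_Ib_A\,d\sigma\ge\tfrac12\sigma(I)\quad\text{and}\quad
\nu_A(I)\lesssim\sigma(I),\qquad I\in\C_A.
\end{equation}

For $f\in L^2(\sigma)$ let $\lambda_I=E_If/E_Ib_{A(I)}$, with $\lambda_I=0$ if
$\sigma(I)=0$. Then $|\lambda_I|\le2|E_If|$. Define
\[
\F_If=\lambda_I\one_Ib_{A(I)},\qquad f_k=\sum_{I\in\W_k}\F_If,\qquad
h_k=\sum_{I\in\W_k}\lambda_I\one_ISb_{A(I)}.
\]
By \eqref{weaktest}, $\|\F_If\|^2\lesssim(E_If)^2\sigma(I)$ and
$\|f_k\|+\|h_k\|\lesssim\|f\|$. For $I\in\W_k$ let
$\square_If=\one_I(f_{k+1}-f_k)$. This has mean zero and depends only on
$\one_If$. Put $d_k=\|f_{k+1}-f_k\|+\|h_{k+1}-h_k\|$. The next proposition is
proved in Appendix \ref{appA}.

\begin{proposition}\label{mart}
Let $f,u\in L^2(\sigma)$.
\begin{enumerate}
\item[(a)] $\sum_kd_k^2\lesssim\|f\|^2$. In particular
$\sum_{I\subset P}\|\square_If\|^2\lesssim\|\one_Pf\|^2$ for every $P$.
\item[(b)] For each $A\in\mathcal{A}$ and every $P$, omitting terms with
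$\square_If=0$,
\[
\sum_{I\in\C_A,\ I\subset P}
\frac{\langle u,\square_If\rangle^2}{\|\square_If\|^2}\lesssim\|\one_Pu\|^2.
\]
\item[(c)] If $f$ is bounded, then $f_k\to f$ in $L^2(\sigma)$.
\end{enumerate}
\end{proposition}

In the same way, $\omega$, $\mathbf{b}^*$ and $S^*$ give an $\omega$-Carleson
family $\mathcal{B}$. For $g\in L^2(\omega)$ they give objects $\lambda_J^*$,
$\F_Jg$, $g_k$, $h_k^*$, $\square_Jg$ and $d_k^*$ with the same properties.

\subsection{Cutting off a function}

\begin{lemma}\label{cutoff}
For every $u\in L^2(\sigma)$ and every $I$,
$\|\one_IS(\one_Iu)\|\lesssim\|\one_ISu\|+\|\one_Iu\|$.
\end{lemma}

\begin{proof}
Let $I\in\W_k$. By (S1), $v=\one_IS(\one_{I^c}u)$ has a constant value $v_J$
on each child $J$ of $I$. Let $\psi=\sum_Jv_Jb_J^*$. By (S3), both $\psi$ and
$(S^{[k+1]})^*\psi=\sum_Jv_J\one_JS^*b_J^*$ have norm $O(\|v\|)$. By (S2), so
does $\one_IS^*\psi=(S^{[k]})^*\psi$. Since $b_J^*$ has average $1$,
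\[
\|v\|^2=\langle v,\psi\rangle
=\langle Su,\psi\rangle-\langle\one_Iu,S^*\psi\rangle
\lesssim(\|\one_ISu\|+\|\one_Iu\|)\,\|v\|.
\]
Finally $\one_IS(\one_Iu)=\one_ISu-v$.
\end{proof}

\begin{lemma}\label{nearby}
$\|S(f_{k+1}-f_k)\|\lesssim d_k$, and likewise
$\|S^*(g_{k+1}-g_k)\|\lesssim d_k^*$.
\end{lemma}

\begin{proof}
Let $u=f_{k+1}-f_k$. If $k\ge1$ and $I\in\W_k$, then (S1) for $S^*$ shows that
$S\square_If$ is supported in $\pi I$. Hence $Su=S^{[k-1]}u$. If $k=0$, then
$Su=S^{[0]}u$. In both cases (S2) gives
$\|Su-S^{[k+1]}u\|\lesssim\|u\|$. On a child $J$ of $I\in\W_k$, the function
$\widetilde u=\lambda_Jb_{A(J)}-\lambda_Ib_{A(I)}$ equals $u$, and
$S\widetilde u$ equals $h_{k+1}-h_k$. Apply Lemma \ref{cutoff} to
$\widetilde u$ and $J$, and sum the squares over $J$. This gives
$\|S^{[k+1]}u\|\lesssim d_k$.
\end{proof}

\subsection{Reduction to paraproducts}

With sums over the intervals of generation less than $n$, let
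\[
\Pi_n=\sum_J\lambda_J\langle Sb_{A(J)},\square_Jg\rangle,\qquad
\Pi_n^*=\sum_I\lambda_I^*\langle\square_If,S^*b_{B(I)}^*\rangle.
\]

\begin{proposition}\label{represent}
For bounded $f$ and $g$,
\[
|\langle Sf,g\rangle|\lesssim\|f\|\,\|g\|+\sup_n\big(|\Pi_n|+|\Pi_n^*|\big).
\]
\end{proposition}

\begin{proof}
Write $Df_k=f_{k+1}-f_k$ and $Dg_k=g_{k+1}-g_k$. Then
\[
\langle Sf_n,g_n\rangle=\langle Sf_0,g_0\rangle+\sum_{k<n}
\big\{\langle Sf_k,Dg_k\rangle+\langle Df_k,S^*g_k\rangle
+\langle SDf_k,Dg_k\rangle\big\}.
\]
We have $Sf_0=h_0$, so the first term is $O(\|f\|\|g\|)$. Let $k\ge1$. By
(S1), $Sf_{k-1}-h_{k-1}$ is constant on each member of $\W_k$, and so is
orthogonal to $Dg_k$. By Lemma \ref{nearby},
\[
\langle Sf_k-h_k,Dg_k\rangle
=\langle SDf_{k-1}-(h_k-h_{k-1}),Dg_k\rangle=O(d_{k-1}d_k^*).
\]
Similarly $\langle Df_k,S^*g_k-h_k^*\rangle=O(d_kd_{k-1}^*)$, and
$\langle SDf_k,Dg_k\rangle=O(d_kd_k^*)$. These errors sum to $O(\|f\|\|g\|)$
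by Proposition \ref{mart}(a). What remains is
$\sum_{k<n}\{\langle h_k,Dg_k\rangle+\langle Df_k,h_k^*\rangle\}
=\Pi_n+\Pi_n^*$. Let $n\to\infty$, using Proposition \ref{mart}(c) and the
boundedness of $S$.
\end{proof}

\section{Paraproduct forms}\label{secpara}

\begin{proposition}\label{testone}
$\|S\one_{Q_0}\|^2\lesssim\sigma(Q_0)$.
\end{proposition}

\begin{proof}
Take $f=\one_{Q_0}$ and a bounded $g$, and fix $n$. For $A\in\mathcal{A}$ let
$\C$ be the set of members of $\C_A$ of generation less than $n$. Let $\Pi^A$
and $\Pi^{*,A}$ be the parts of $\Pi_n$ and $\Pi_n^*$ indexed by $\C$. We will
show that
\begin{equation}\label{paragoal}
|\Pi^A|+|\Pi^{*,A}|\lesssim\sqrt{\sigma(A)}\,\|\one_Ag\|.
\end{equation}
By \eqref{sparse} and Cauchy--Schwarz, the sum of these bounds over
$\mathcal{A}^{(m)}$ is $O(\theta^{m/2}\sqrt{\sigma(Q_0)}\|g\|)$. Summing in
$m$ and applying Proposition \ref{represent} then completes the proof. We may
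assume that $\C$ is not empty.

\textbf{The dual paraproduct.} For $I\in\C$ let
$\beta_I=\langle S^*b_{B(I)}^*,\square_If\rangle^2/\|\square_If\|^2$. Here and
below, such quotients are zero if the denominator vanishes or if the interval
is not in $\C$. Given $P$, let $B=B(P)$. By Proposition \ref{mart}(b) and the
dual of \eqref{weaktest},
\[
\sum_{I\in\C_B,\ I\subset P}\beta_I\lesssim\|\one_PS^*b_B^*\|^2
\lesssim\omega(P).
\]
So $\beta$ is $\omega$-Carleson by Lemma \ref{carleson}(c). By Lemma
\ref{carleson}(b) and Proposition \ref{mart}(a),
\[
|\Pi^{*,A}|\le\Big(\sum_{I\in\C}\beta_I|\lambda_I^*|^2\Big)^{1/2}
\Big(\sum_{I\subset A}\|\square_If\|^2\Big)^{1/2}
\lesssim\|\one_Ag\|\sqrt{\sigma(A)}.
\]

\textbf{The main paraproduct.} Put $h=Sb_A$, so that
$\Pi^A=\sum_{J\in\C}\lambda_J\langle h,\square_Jg\rangle$. For $J\in\C$ we
have $\|\one_Jh\|^2\lesssim\sigma(J)$ by \eqref{weaktest}. So terms supported
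in a $\sigma$-null $J\in\C$ can be ignored, and for the others
$\lambda_J=1/E_Jb_A\in(0,2]$.

Let $J^\circ$ be the smaller of $A$ and $B(J)$. This divides $\C$ into classes
$\{J\in\C:J^\circ=P\}$, each contained in one corona of $\mathcal{B}$. Let
$u_P$ be the sum of the $\triangle_J^\sigma b_A$ over the class of $P$. Then
$\sum_P\|u_P\|^2\le\|b_A\|^2\lesssim\sigma(A)$. If $J\in\C$ has positive
$\sigma$-measure and either $J$ or $\pi J$ is in the class of $P$, then
telescoping gives
\begin{equation}\label{osc}
|\lambda_J-\lambda_P|\le4|E_Jb_A-E_Pb_A|=4|E_Ju_P|.
\end{equation}

We first replace $\lambda_J$ by $\lambda_{J^\circ}$. Let
$\gamma_J=\langle h,\square_Jg\rangle^2/\|\square_Jg\|^2$. By Proposition
\ref{mart}(b) for $\omega$, the sum of $\gamma_J$ over the members of one
class that lie inside $L\in\C$ is $O(\|\one_Lh\|^2)=O(\sigma(L))$. So the
restriction of $\gamma$ to each class is $\sigma$-Carleson. By \eqref{osc},
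Lemma \ref{carleson}(b) and Proposition \ref{mart}(a),
\begin{align*}
\sum_{J\in\C}|\lambda_J-\lambda_{J^\circ}|\,|\langle h,\square_Jg\rangle|
&\lesssim\Big(\sum_P\sum_{J^\circ=P}\gamma_J(E_Ju_P)^2\Big)^{1/2}\|\one_Ag\|\\
&\lesssim\Big(\sum_P\|u_P\|^2\Big)^{1/2}\|\one_Ag\|
\lesssim\sqrt{\sigma(A)}\,\|\one_Ag\|.
\end{align*}

Now we sum by parts. Let $L$ range over the children of members of $\C$ that
are not themselves in $\C$, and let $B$ range over
$(\mathcal{B}\cap\C)\setminus\{A\}$. Then
\[
\sum_{J\in\C}\lambda_{J^\circ}\square_Jg
=\sum_L\lambda_{(\pi L)^\circ}\F_Lg-\lambda_A\F_Ag
-\sum_B(\lambda_B-\lambda_{(\pi B)^\circ})\F_Bg.
\]
The intervals $L$ are disjoint, so the first two terms on the right have norm
$O(\|\one_Ag\|)$. Their pairing with $h$ is therefore
$O(\sqrt{\sigma(A)}\|\one_Ag\|)$. By \eqref{osc}, the pairing of the third
term with $h$ is at most a multiple of
\[
\sum_B|E_B^\sigma u_{(\pi B)^\circ}|\sqrt{\sigma(B)}\;
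|E_B^\omega g|\sqrt{\omega(B)}
\le\Big(\sum_P\|u_P\|^2\Big)^{1/2}
\Big(\sum_B(E_B^\omega g)^2\omega(B)\Big)^{1/2}.
\]
Here we used that the intervals $B$ with a given $(\pi B)^\circ=P$ are
disjoint. Since $\mathcal{B}$ is $\omega$-Carleson, the right side is
$O(\sqrt{\sigma(A)}\|\one_Ag\|)$. This proves \eqref{paragoal}.
\end{proof}

\section{Wrapup of the proof}\label{secwrap}

Let $S$ be the operator of Proposition \ref{split}. For any $Q\in\W$, the
operator $\one_QS\one_Q$ and its adjoint satisfy (S1)--(S3) on the subtree with
root $Q$. So Proposition \ref{testone} gives
\[
\|\one_QS\one_Q\|_{L^2(\omega)}^2\lesssim\sigma(Q),\qquad
\|\one_QS^*\one_Q\|_{L^2(\sigma)}^2\lesssim\omega(Q),
\]
where $S\one_Q$ and $S^*\one_Q$ now denote the images of the function
$\one_Q$. In other words, (S3) holds for $b_Q=b_Q^*=\one_Q$, with a larger
constant.

Apply Section \ref{secnear} to these new testing functions. Now
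$\lambda_J=E_Jf$ and $\square_J=\triangle_J$. By \eqref{weaktest}, for
$P\in\C_A$,
\[
\sum_{J\in\C_A,\ J\subset P}\|\triangle_JS\one_A\|^2
\le\|\one_PS\one_A\|^2\lesssim\sigma(P).
\]
So $\|\triangle_JS\one_{A(J)}\|^2$ is a $\sigma$-Carleson sequence by Lemma
\ref{carleson}(c), and
\[
|\Pi_n|\le\sum_J|E_Jf|\,\|\triangle_JS\one_{A(J)}\|\,\|\triangle_Jg\|
\lesssim\|f\|\,\|g\|.
\]
The same bound holds for $\Pi_n^*$. Proposition \ref{represent} gives
$\|S\|\lesssim1$, and then \eqref{errors} gives $\|T\|\lesssim1$. The bound
does not depend on $Q_0$ or on the truncation, so $\mathfrak{N}\lesssim1$.
Together with Subsection \ref{necessity} and the two appendices, this proves
Theorem \ref{main}. \qed

\appendix

\section{Martingale differences}\label{appA}

We prove Proposition \ref{mart}. For $I\in\C_A$ let $\Omega_I$ be the union of
the children of $I$ that belong to $\mathcal{A}$. As $I$ varies in $\C_A$,
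these sets are disjoint. Put
\[
c_I=\|\triangle_Ib_A\|^2+\nu_A(\Omega_I)+\sigma(\Omega_I),\qquad I\in\C_A.
\]
For $P\in\C_A$, the sum of $c_I$ over $I\in\C_A$, $I\subset P$, is at most
$2\nu_A(P)+\sigma(P)\lesssim\sigma(P)$. So $c$ is $\sigma$-Carleson by Lemma
\ref{carleson}(c).

\begin{proof}[Proof of (a)]
Let $J$ be a child of $I\in\C_A\cap\W_k$. We estimate the contribution of $J$
to $\|f_{k+1}-f_k\|^2+\|h_{k+1}-h_k\|^2$. If $J\in\C_A$, then by
\eqref{weaktest} it is
\[
(\lambda_J-\lambda_I)^2\nu_A(J)\lesssim
\big\{(E_Jf-E_If)^2+(E_If)^2(E_Jb_A-E_Ib_A)^2\big\}\sigma(J).
\]
If $J\in\mathcal{A}$, it is at most a multiple of
$(E_Jf)^2\sigma(J)+(E_If)^2\nu_A(J)$. Summing and using Lemma
\ref{carleson}(b),
\[
\sum_kd_k^2\lesssim\sum_I\|\triangle_If\|^2+\sum_Ic_I(E_If)^2
+\sum_{A\in\mathcal{A}}(E_Af)^2\sigma(A)\lesssim\|f\|^2.
\]
The local statement follows on replacing $f$ by $\one_Pf$.
\end{proof}

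\begin{proof}[Proof of (b)]
For $I\in\C_A$ let $\psi_I$ be a scalar multiple of $\square_If$. Suppose that
only finitely many are nonzero, all of generation less than $n$. By duality it
suffices to prove
\begin{equation}\label{riesz}
\Big\|\sum_I\psi_I\Big\|^2\lesssim\Sigma:=\sum_I\|\psi_I\|^2.
\end{equation}
Write $b=b_A$. On each child of $I$ that is in $\C_A$, the function $\psi_I$
is a constant times $b$. So $\psi_I=bv_I+\one_{\Omega_I}\psi_I$, where $v_I$
is constant on each child of $I$ and vanishes off $I\setminus\Omega_I$. By
\eqref{weaktest}, $\|v_I\|\le2\|\psi_I\|$. The functions
$\one_{\Omega_I}\psi_I$ have disjoint supports. It remains to bound $\|bv\|$,
where $v=\sum_Iv_I$.

Since $\psi_I$ has mean zero,
\[
0=(E_Ib)\int v_I\,d\sigma+\langle\triangle_Ib,v_I\rangle
+\int_{\Omega_I}\psi_I\,d\sigma,
\]
and hence $|\int v_I\,d\sigma|\lesssim\sqrt{c_I}\,\|\psi_I\|$. Put
\[
z=\sum_I\big(v_I-(E_Iv_I)\one_I\big),\qquad w=\sum_I|E_Iv_I|\one_I.
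\]
The first sum is orthogonal, so $\|z\|^2\lesssim\Sigma$. For $\varphi\ge0$,
Lemma \ref{carleson}(b) gives
\[
\langle w,\varphi\rangle\lesssim\sum_I\sqrt{c_I}\,\|\psi_I\|E_I\varphi
\lesssim\sqrt\Sigma\,\|\varphi\|,
\]
so $\|w\|^2\lesssim\Sigma$ as well.

For $x\in A$ let $L(x)$ be the smallest member of $\C_A$ that contains $x$ and
has generation at most $n$. Almost everywhere on the set $X_L=\{x:L(x)=L\}$,
\[
|v|=\Big|\sum_{I\supsetneq L}v_I\Big|
=\Big|E_Lz+\sum_{I\supsetneq L}E_Iv_I\Big|\le E_L(|z|+w).
\]
The sets $X_L\subset L$ are disjoint. So the sequence $\int_{X_L}b^2d\sigma$,
$L\in\C_A$, is $\sigma$-Carleson by \eqref{weaktest}. Lemma \ref{carleson}(b)
now gives $\|bv\|^2\lesssim\||z|+w\|^2\lesssim\Sigma$, which proves
\eqref{riesz}.
\end{proof}

\begin{proof}[Proof of (c)]
By \eqref{sparse}, almost every $x$ lies in only finitely many members of
$\mathcal{A}$. Let $A$ be the smallest one. As $I$ shrinks to $x$, we have
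$E_If\to f(x)$ and $E_Ib_A\to b_A(x)\ge\frac12$ for almost every such $x$.
Hence $f_k\to f$ almost everywhere. Also
$|f_k|\le2\|f\|_\infty\sum_{A\in\mathcal{A}}|b_A|$, and this majorant is in
$L^2(\sigma)$ by \eqref{sparse} and (S3). Apply dominated convergence.
\end{proof}

\section{Control of functional energy}\label{appB}

Here we bound $\mathsf{B}_{\mathrm{far}}$. We begin with a backward testing
inequality, which uses only the Muckenhoupt conditions.

\begin{lemma}\label{back}
For any numbers $0\le m_J\le|J|^2\omega(J)$,
\[
\int\Big(\sum_Jm_J\kappa_J\one_{J^c}\Big)^2d\sigma\lesssim\sum_Jm_J.
\]
\end{lemma}

\begin{proof}
Let $W_\ell=\sum_{|L|\le\ell}|L|^2\omega(L)\kappa_L\one_{L^c}$. Expanding the
square and ordering the pairs by length bounds the left side by
$2\sum_Jm_J\int\kappa_JW_{|J|}\,d\sigma$. We claim that
\begin{equation}\label{cell}
\int_IW_\ell\,d\sigma\lesssim\ell^{2-\alpha}
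\end{equation}
for every dyadic subinterval $I$ of $Q_0$ of length $\ell$, whether or not it
is in $\W$.

Each $L$ in the sum is contained in $3I$ or disjoint from it. Since
$\kappa_L(y)\lesssim|L|^{-\alpha}(|L|+|y-c_L|)^{2\alpha-2}$, any one $L$
contributes $O(\mathcal{A}_2^\alpha|L|^{2-\alpha})$ to the integral. The sum
of $|L|^{2-\alpha}$ over dyadic $L\subset3I$ is $O(\ell^{2-\alpha})$, because
$2-\alpha>1$. If $L\cap3I=\emptyset$, $x\in L$ and $y\in I$, then
$\kappa_L(y)\lesssim\ell^{-\alpha}(\ell+|x-c_I|)^{2\alpha-2}$. Also
$\sum_{L\ni x,\,|L|\le\ell}|L|^2\lesssim\ell^2$. So these $L$ together
contribute at most a multiple of
\[
\ell^{2-\alpha}\sigma(I)\int_{I^c}(\ell+|x-c_I|)^{2\alpha-2}d\omega(x)
\le\mathcal{A}_2^{\alpha,*}\ell^{2-\alpha}.
\]
This proves \eqref{cell}. Summing over the dyadic $I$ of length $\ell=|J|$,
\[
\int\kappa_JW_\ell\,d\sigma\lesssim
\sum_I\big(1+\dist(I,J)/\ell\big)^{\alpha-2}\lesssim1.\qedhere
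\]
\end{proof}

\begin{proposition}\label{far}
$\mathsf{B}_{\mathrm{far}}\lesssim\|f\|^2$.
\end{proposition}

\begin{proof}
Form the principal intervals of $f$: start from $Q_0$, and pass from a
principal interval $P$ to the maximal $I\subset P$ with $E_I|f|>2E_P|f|$. Let
$\mathcal{G}$ be the union of this family and $\mathcal{F}$. Then
$\mathcal{G}$ is $\sigma$-Carleson. With $a_G=\M_Gf$ we have
\begin{equation}\label{principal}
|E_Pf|\le2a_G\ \text{ for }P\in\C_G,\qquad
\sum_{G\in\mathcal{G}}a_G^2\sigma(G)\lesssim\|f\|^2.
\end{equation}
If $J$ lies strictly inside a $\mathcal{G}$-child $G'$ of $G$, put
$X_{G,J}=G\setminus G'$. Otherwise put $X_{G,J}=\emptyset$. For fixed $J$,
these sets are pairwise disjoint and miss $\pi J$. Define
\[
q_G(J)=\int_{X_{G,J}}\kappa_J\,d\sigma,\qquad
Y(J)=\sum_{G\in\mathcal{G}}a_Gq_G(J).
\]
By \eqref{kappa}, $Y$ increases down the tree.

Let $y\notin F(\pi J)$, and let $P$ be the smallest interval containing both
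$y$ and $J$. Then $\phi_J(y)=E_Pf$. Since $F(\pi J)\in\mathcal{G}$ lies
strictly inside $P$, we have $y\in X_{G,J}$ for $G=G(P)$. So
$\mathsf{B}_{\mathrm{far}}\le4\sum_J\mu_JY(J)^2$. Let $m_J=\mu_J$ on an
arbitrary finite set of intervals, and $m_J=0$ elsewhere. It suffices to bound
the finite quantity $Z=\sum_Jm_JY(J)^2$ by a multiple of $\|f\|^2$.

Let $G^+$ be the $\mathcal{G}$-parent of $G$. If $J\subset G$ and
$H\in\mathcal{G}$ strictly contains $G^+$, then $X_{H,J}=X_{H,G}$ misses
$\pi G$. Hence $q_H(J)\le4q_H(G)$ by \eqref{kappa}. The $G$ with
$q_G(J)\ne0$ form a chain. Expanding the square, and treating the pairs
$(G,G)$ and $(G,G^+)$ separately, we get
\begin{equation}\label{expand}
Y(J)^2\le4\sum_Ga_G^2q_G(J)^2+8\sum_Ga_Gq_G(J)Y(G).
\end{equation}
Let $L$ range over the children, in $\W$, of the $\mathcal{G}$-children of
$G$. These intervals are disjoint, so \eqref{kappa} and \eqref{energy} give
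\[
\sum_Jm_Jq_G(J)^2\le16\sum_L\V(L)\Big(\int_G\kappa_L\,d\sigma\Big)^2
\lesssim\sigma(G).
\]
Put $v_G=\sum_Jm_J\kappa_J\one_{X_{G,J}}$. This function is supported in $G$,
so
\[
\sum_Jm_Jq_G(J)=\int v_G\,d\sigma\le\sqrt{\sigma(G)}\,\|v_G\|.
\]
Multiply \eqref{expand} by $m_J$ and sum. By \eqref{principal} and
Cauchy--Schwarz,
\begin{equation}\label{absorb}
Z\lesssim\|f\|^2+\|f\|\Big(\sum_G\|v_G\|^2Y(G)^2\Big)^{1/2}.
\end{equation}
For every $P$ we have
$\sum_{G\subset P}v_G\le\sum_{J\subset P}m_J\kappa_J\one_{J^c}$, and the $v_G$
are nonnegative. So Lemma \ref{back} gives
\[
\sum_{G\subset P}\|v_G\|^2\le\Big\|\sum_{G\subset P}v_G\Big\|^2
\lesssim\sum_{J\subset P}m_J.
\]
By Lemma \ref{carleson}(a), the sum in \eqref{absorb} is $O(Z)$. Thus
$Z\lesssim\|f\|^2+\|f\|\sqrt Z$, and so $Z\lesssim\|f\|^2$.
\end{proof}

\begin{thebibliography}{AuHoMuTaTh}

\bibitem[AuHoMuTaTh]{AuHoMuTaTh} \textsc{P. Auscher, S. Hofmann, C. Muscalu,
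T. Tao and C. Thiele}, \textit{Carleson measures, trees, extrapolation, and
$T(b)$ theorems}, Publ. Mat. \textbf{46} (2002), 257--325.

\bibitem[AuRo]{AuRo} \textsc{P. Auscher and E. Routin}, \textit{Local $Tb$
theorems and Hardy inequalities}, \texttt{arXiv:1011.1747}.

\bibitem[AuYa]{AuYa} \textsc{P. Auscher and Q. X. Yang}, \textit{BCR algorithm
and the $T(b)$ theorem}, \texttt{arXiv:math/0702282}.

\bibitem[BiKoWi]{BiKoWi} \textsc{K. Bickel, T. Korhonen and B. D. Wick},
\textit{Two-weight $Tb$ theorems for well-localized operators},
\texttt{arXiv:1906.03372}.

\bibitem[Chr]{Chr} \textsc{M. Christ}, \textit{A $T(b)$ theorem with remarks
on analytic capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61}
(1990), 601--628.

\bibitem[DaJo]{DaJo} \textsc{G. David and J.-L. Journ\'e}, \textit{A
boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of
Math. (2) \textbf{120} (1984), 371--397.

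\bibitem[GrPaSaShUr]{GrPaSaShUr} \textsc{C. Grigoriadis, M. Paparizos, E. T.
Sawyer, C.-Y. Shen and I. Uriarte-Tuero}, \textit{A two weight local $Tb$
theorem for $n$-dimensional fractional singular integrals},
\texttt{arXiv:2011.05637}.

\bibitem[Hyt]{Hyt} \textsc{T. P. Hyt\"onen}, \textit{The two-weight inequality
for the Hilbert transform with general measures}, Proc. Lond. Math. Soc.
\textbf{117} (2018), 483--526; numbering as in \texttt{arXiv:1312.0843v2}.

\bibitem[HyMa]{HyMa} \textsc{T. Hyt\"onen and H. Martikainen}, \textit{On
general local $Tb$ theorems}, \texttt{arXiv:1011.0642}.

\bibitem[Lac]{Lac} \textsc{M. T. Lacey}, \textit{Two-weight inequality for the
Hilbert transform: a real variable characterization, II}, Duke Math. J.
\textbf{163} (2014), 2821--2840.

\bibitem[LaMa]{LaMa} \textsc{M. T. Lacey and H. Martikainen}, \textit{Local
$Tb$ theorem with $L^2$ testing conditions and general measures:
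Calder\'on--Zygmund operators}, \texttt{arXiv:1310.8531}.

\bibitem[LaSaShUr]{LaSaShUr} \textsc{M. T. Lacey, E. T. Sawyer, C.-Y. Shen and
I. Uriarte-Tuero}, \textit{Two-weight inequality for the Hilbert transform: a
real variable characterization, I}, Duke Math. J. \textbf{163} (2014),
2795--2820.

\bibitem[LaSaUr]{LaSaUr} \textsc{M. T. Lacey, E. T. Sawyer and I.
Uriarte-Tuero}, \textit{A two weight inequality for the Hilbert transform
assuming an energy hypothesis}, J. Funct. Anal. \textbf{263} (2012), 305--363.

\bibitem[LaV\"a]{LaVa} \textsc{M. T. Lacey and A. V. V\"ah\"akangas},
\textit{The perfect local $Tb$ theorem and twisted martingale transforms},
Proc. Amer. Math. Soc. \textbf{142} (2014), 1689--1700.

\bibitem[Muc]{Muc} \textsc{B. Muckenhoupt}, \textit{Hardy's inequality with
weights}, Studia Math. \textbf{44} (1972), 31--38.

\bibitem[NTV1]{NTV1} \textsc{F. Nazarov, S. Treil and A. Volberg},
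\textit{Accretive system $Tb$-theorems on nonhomogeneous spaces}, Duke Math.
J. \textbf{113} (2002), 259--312.

\bibitem[NTV2]{NTV2} \textsc{F. Nazarov, S. Treil and A. Volberg}, \textit{Two
weight inequalities for individual Haar multipliers and other well localized
operators}, Math. Res. Lett. \textbf{15} (2008), 583--597.

\bibitem[Saw]{Saw} \textsc{E. T. Sawyer}, \textit{A characterization of two
weight norm inequalities for fractional and Poisson integrals}, Trans. Amer.
Math. Soc. \textbf{308} (1988), 533--545.

\bibitem[SaShUr]{SaShUr} \textsc{E. T. Sawyer, C.-Y. Shen and I.
Uriarte-Tuero}, \textit{A two weight local $Tb$ theorem for the Hilbert
transform}, \texttt{arXiv:1709.09595}.

\end{thebibliography}
\end{document}
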